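# A short proof of the tail estimate for $\arg L(1,\chi)$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The values $L(1,\chi)$ govern class numbers and the distribution of primes in progressions, so it is natural to ask how often they are exceptionally large. Let $q$ be a large prime, and write $\log_j$ for the $j$-fold iterated logarithm. Granville and Soundararajan [4] showed that $|L(1,\chi)|>e^\gamma\tau$ for a proportion
$$\exp\left(-\frac{e^{\tau-C_1-1}}{\tau}(1+o(1))\right)$$
of the characters modulo $q$, provided that $\tau$ and $\log_2q-\tau$ tend to infinity. Here
$$C_1:=\int_0^1\log I_0(t)\frac{dt}{t^2}+\int_1^\infty(\log I_0(t)-t)\frac{dt}{t^2},\tag{1}$$
and $I_0(t)=\frac1\pi\int_0^\pi e^{t\cos\theta}d\theta=\sum_{n\ge0}(t/2)^{2n}/n!^2$.

This paper treats the same question for the argument. For $\chi\ne\chi_0$, we continue $\log L(\sigma,\chi)$ along the real axis from its value $0$ at $\sigma=+\infty$, and call its imaginary part $\arg L(\sigma,\chi)$. Set
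$$\Psi_q(\tau):=\frac1{\phi(q)}\left|\{\chi\ (\mathrm{mod}\ q),\ \chi\ne\chi_0:\ \arg L(1,\chi)>\tau\}\right|.$$
As explained in [5], the methods of Elliott [2] show that $\Psi_q(\tau)$ has a limit $\Psi(\tau)$ as $q\to\infty$ through the primes, and Monach [7] proved that $\Psi$ decays triple exponentially. Lamzouri [5, Theorem 1] found the precise rate of decay of both $\Psi_q$ and $\Psi$. It involves the constant
$$C_2:=\lim_{x\to\infty}\Big(\sum_{p\le x}\alpha_p-\log_2x\Big),\qquad \alpha_p:=\arcsin\frac1p=\arctan\frac1{\sqrt{p^2-1}}.\tag{2}$$
We give a short proof of his theorem, in a slightly longer range.

**Theorem 1.** *There is an absolute constant $A$ such that, for all large primes $q$ and uniformly for*
$$0<\tau\le\log(\log_2q-\log_3q-A)+C_2,\tag{3}$$
*we have*
$$\Psi_q(\tau)=\exp\left(-\frac{\exp\left(e^{\tau-C_2}-C_1-1\right)}{e^{\tau-C_2}}\left(1+O\left(e^{-\tau/2}\right)\right)\right).$$
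*The function $\Psi(\tau)$ satisfies this estimate for every $\tau>0$.*

*Remark 1.* The endpoint in (3) is $\log_3q+C_2-o(1)$, which is how the range is stated in [5]. The $o(1)$ is left implicit there. The proof in [5] covers $e^{\tau-C_2}\le\log_2q-\log_3q-\log_4q+\log_5q+O(1)$, and (3) contains this range.

The proof in [5] rests on an asymptotic formula for complex moments of $L(1,\chi)$. That formula requires the zero-free region, a zero density theorem, contour integration and estimates for divisor sums. We neither use nor reprove it, and we need no information about zeros beyond the fact that $\arg L(1,\chi)$ is defined. Our only substantial input is the prime number theorem [8, Theorem 6.9], which by partial summation gives a constant $b$ such that
$$\sum_{p\le x}\frac1p=\log_2x+b+O\left(\frac1{\log^2x}\right)\qquad(x\ge2).\tag{4}$$

For a completely multiplicative function $f$ with $|f|\le1$, put
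$$\log L(1,f;y):=-\sum_{p\le y}\log\left(1-\frac{f(p)}p\right),\qquad \arg L(1,f;y):=\operatorname{Im}\log L(1,f;y),$$
with principal logarithms on the right. Let $X$ be the random completely multiplicative function whose values $X(p)$ are independent and uniform on the unit circle. In Section 2 we replace $L(1,\chi)$ by $L(1,\chi;y)$ for almost all $\chi$. In Section 3 we compute the Laplace transform of $\arg L(1,X;y)$. Section 4 connects the two through the following result, and Section 5 deduces Theorem 1 from the inequalities of Markov and Hölder.

**Theorem 2.** *There is an absolute constant $0<c\le1$ such that, if $q$ is a large prime, $y=(\log q)^6$ and $4\le s\le c\log q/\log_2q$, then*
$$\frac1{\phi(q)}\sum_{\chi\ (\mathrm{mod}\ q)}e^{s\arg L(1,\chi;y)}\asymp\mathbb E\,e^{s\arg L(1,X;y)}.$$

Several of the ideas come from earlier work. Passing to a short Euler product goes back to Elliott. Granville and Soundararajan [3, 4] combined it with high moments of sums over large primes, and [4] uses Rankin's trick to evaluate moments of the short product; see also [6]. Proposition 3.2 is a truncated form of [5, Proposition 3.4], with a different proof. Recovering the tail from three nearby moments is the method of [4, §5] and [5, §5]. Our version is the classical Paley–Zygmund argument, and is close to that of Dong and Wang [1, §4].

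The simplification has two main sources. The papers [3, 4, 5, 6] all appeal to zero density estimates. We work instead just to the right of $1$, where orthogonality controls all the large primes at once, and return to $1$ with the trivial bound for $L'$. Secondly, the exact law of the argument of a random Euler factor (Lemma 3.3) lets us treat small and large primes together.

## 2. Approximating $\log L(1,\chi)$ by a short Euler product

**Proposition 2.1.** *Let $q$ be a large prime and $y=(\log q)^6$. All but $O(q^{3/4})$ of the characters modulo $q$ are non-principal and satisfy*
$$\log L(1,\chi)=\log L(1,\chi;y)+O\left(\frac1{\log q}\right).\tag{2.1}$$

*Proof.* Put $\sigma=1+1/y$, so that $\zeta(\sigma)\le1+y$, and let
$$T(\chi):=\sum_{p>y}\frac{\chi(p)}{p^\sigma}.$$
Take $k=\lceil\log q/\log y\rceil$. Then $q\le y^k\le qy$ and $k\le\log q$. We have $T(\chi)^k=\sum_n r(n)\chi(n)n^{-\sigma}$, where $r(n)$ counts the ordered $k$-tuples of primes exceeding $y$ with product $n$. Thus $0\le r(n)\le k!$, and $r(n)=0$ for $n\le q$. For $1\le a<q$ it follows that
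$$\sum_{n\equiv a\ (\mathrm{mod}\ q)}\frac{r(n)}{n^\sigma}\le k!\sum_{j\ge1}\frac1{(a+jq)^\sigma}\le\frac{k!\,\zeta(\sigma)}q.$$
By orthogonality,
$$\sum_{\chi\ (\mathrm{mod}\ q)}|T(\chi)|^{2k}=\phi(q)\sum_{a=1}^{q-1}\Big(\sum_{n\equiv a\ (\mathrm{mod}\ q)}\frac{r(n)}{n^\sigma}\Big)^2\le k!^2\zeta(\sigma)^2.$$
Since $k!\le(\log q)^k$, the number of $\chi$ with $|T(\chi)|>1/\log q$ is at most
$$(\log q)^{4k}\zeta(\sigma)^2=y^{2k/3}\zeta(\sigma)^2\le(qy)^{2/3}(1+y)^2\ll q^{3/4}.$$

Now let $\chi\ne\chi_0$ satisfy $|T(\chi)|\le1/\log q$. In the Euler product for $L(\sigma,\chi)$, the primes $p>y$ contribute $T(\chi)+O(1/y)$ to the logarithm. Replacing $\sigma$ by $1$ in the other factors changes the logarithm by $\ll y^{-1}\sum_{p\le y}(\log p)/p$. Hence
$$\log L(\sigma,\chi)=\log L(1,\chi;y)+O(1/\log q).\tag{2.2}$$
In particular $|L(\sigma,\chi)|\gg\prod_{p\le y}(1+1/p)^{-1}\gg1/\log y$.

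For $u\ge1$ we have
$$L'(u,\chi)=-\sum_{n\ge1}\frac{\chi(n)\log n}{n^u}\ll\log^2q.$$
Indeed, the terms $n\le q$ may be bounded trivially, and the rest contribute $O(\log q)$ by partial summation, because the partial sums of $\chi$ are at most $q$ in modulus. Therefore, throughout $1\le u\le\sigma$,
$$\frac{L(u,\chi)}{L(\sigma,\chi)}=1+O\left(\frac{\log^2q\,\log y}y\right)=1+O\left(\frac1{\log q}\right).$$
As the quotient stays in a small disc about $1$, continuation from $\sigma$ to $1$ gives $\log L(1,\chi)=\log L(\sigma,\chi)+O(1/\log q)$. With (2.2), this proves (2.1). ∎

## 3. Estimates for the random Euler product

We first evaluate a sum of Bessel functions. The series for $I_0$ gives
$$0\le\log I_0(t)\le t^2/4.\tag{3.1}$$
The function
$$G(t):=\log I_0(t)-t=\log\Big(\frac1\pi\int_0^\pi e^{-t(1-\cos\theta)}d\theta\Big)$$
decreases from $G(0)=0$. Restricting the integral to $\theta\le1/t$ shows that
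$$0\le-G(t)\le\log(e\pi t)\qquad(t\ge1).\tag{3.2}$$

**Lemma 3.1.** *For $s\ge4$ we have*
$$\sum_p\log I_0\left(\frac sp\right)=s\left(\log_2s+b+\frac{C_1}{\log s}+O\left(\frac1{\log^2s}\right)\right).$$

*Proof.* By Hölder's inequality $\log I_0$ is convex, and it vanishes at $0$. So $F(t):=t^{-1}\log I_0(t)$ is non-decreasing. By (3.1) and (3.2), $dF$ is a probability measure on $(0,\infty)$ for which $|\log t|^3$ is integrable. Integrating by parts on $(0,1)$ and on $(1,\infty)$, we recognize (1) as
$$C_1=-\int_0^\infty\log t\,dF(t).$$
Moreover,
$$\sum_p\log I_0\left(\frac sp\right)=s\sum_p\frac{F(s/p)}p=s\int_0^\infty\Big(\sum_{p\le s/t}\frac1p\Big)dF(t).$$
It therefore suffices to integrate the estimate
$$\sum_{p\le s/t}\frac1p=\log_2s+b-\frac{\log t}{\log s}+O\left(\frac{1+|\log t|^3}{\log^2s}\right)\qquad(t>0).$$
When $|\log t|\le\frac12\log s$, this estimate follows from (4) and Taylor's formula. Otherwise the left side and each main term are $O(|\log t|)$, and $|\log t|\le4|\log t|^3/\log^2s$. ∎

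The goal of this section is the following formula.

**Proposition 3.2.** *Uniformly for $s\ge4$ and $y\ge s^2$,*
$$\log\mathbb E\,e^{s\arg L(1,X;y)}=s\left(\log_2s+C_2+\frac{C_1}{\log s}+O\left(\frac1{\log^2s}\right)\right).$$

We have $\arg L(1,X;y)=\sum_{p\le y}\xi_p$, where the variables $\xi_p:=-\arg(1-X(p)/p)$ are independent and lie in $(-\pi/2,\pi/2)$. Their law is explicit.

**Lemma 3.3.** *Let $v=\operatorname{Im}X(p)$. Then $\xi_p$ has the same distribution as $\arcsin(v/p)$.*

*Proof.* Let $|\beta|<\pi/2$. We have $\xi_p>\beta$ exactly when $e^{i\beta}(1-X(p)/p)$ has negative imaginary part, that is, when $\operatorname{Im}(e^{i\beta}X(p))>p\sin\beta$. By rotation invariance, this is as likely as $v>p\sin\beta$. ∎

*Proof of Proposition 3.2.* Since $\alpha_p-\arcsin(v/p)=\int_v^1(p^2-w^2)^{-1/2}dw$, we have
$$\frac{1-v}p\le\alpha_p-\arcsin\frac vp\le\frac{1-v}{p-1}.$$
Also $\log\mathbb E\,e^{-t(1-v)}=G(t)$. Lemma 3.3 thus yields
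$$G\left(\frac s{p-1}\right)\le\log\mathbb E\,e^{s\xi_p}-s\alpha_p\le G\left(\frac sp\right).$$
Summed over $p$, the gaps between these two bounds amount to at most
$$\sum_{n\ge2}\left(G\left(\frac sn\right)-G\left(\frac s{n-1}\right)\right)=-G(s)\ll\log s,$$
by (3.2). Hence
$$\log\mathbb E\,e^{s\arg L(1,X;y)}=\sum_{p\le y}\left(s\Big(\alpha_p-\frac1p\Big)+\log I_0\Big(\frac sp\Big)\right)+O(\log s).$$
By (3.1) the summand is $O(s^2/p^2)$, so extending the sum to all primes costs $O(s^2/y)=O(1)$. Lemma 3.1 completes the proof, since $b+\sum_p(\alpha_p-1/p)=C_2$ by (2) and (4). ∎

## 4. Exponential moments of short Euler products

*Proof of Theorem 2.* For completely multiplicative $f$ with $|f|\le1$, let
$$D(f):=\prod_{p\le y}\left(1-\frac{f(p)}p\right)^{is/2}=\sum_{n\ge1}a(n)f(n),$$
where the coefficients $a(n)$ come from the binomial series and do not depend on $f$. Then $|D(f)|^2=e^{s\arg L(1,f;y)}$. Write $\|\cdot\|_q$ for the root mean square over all characters modulo $q$, and $\|\cdot\|_X$ for the root mean square over $X$. We must show that $\|D\|_q\asymp\|D\|_X$.

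The truncation $\sum_{n<q}a(n)f(n)$ has the same norm in both senses, namely $(\sum_{n<q}|a(n)|^2)^{1/2}$. So the triangle inequality gives
$$\big|\,\|D\|_q-\|D\|_X\big|\le2E,\qquad E:=\sum_{n\ge q}|a(n)|.\tag{4.1}$$
We bound $E$ by Rankin's trick with $\eta=1/\log y$. The Taylor coefficients of $(1-w)^{is/2}$ are dominated in modulus by those of $(1-w)^{-s/2}$, and $p^\eta=1+O(\log p/\log y)$ for $p\le y$. Consequently
$$E\le q^{-\eta}\prod_{p\le y}\left(1-p^{\eta-1}\right)^{-s/2}=\exp\left(-\frac{\log q}{\log y}+\frac s2\log_2y+O(s)\right).$$
On the other hand $\|D\|_X=\exp(\frac s2\log_2s+O(s))$ by Proposition 3.2. Since $0\le\log_2y-\log_2s\le\log y/\log s$ and $\log y\ge\log s$, we obtain
$$\frac E{\|D\|_X}\le\exp\left(-\frac{\log q}{6\log_2q}+O\left(\frac{s\log y}{\log s}\right)\right).$$
The function $s/\log s$ increases for $s\ge4$, so in our range $s\log y/\log s\le7c\log q/\log_2q$ once $q$ is large. If $c$ is small enough, then $E\le\frac14\|D\|_X$ for large $q$, and the theorem follows from (4.1). ∎

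## 5. Upper and lower bounds for the distribution function

*Proof of Theorem 1.* Put
$$\ell:=e^{\tau-C_2},\qquad s:=e^{\ell-C_1-1},\qquad N:=s/\ell.$$
We have to show that $\log\Psi_q(\tau)=-N(1+O(\ell^{-1/2}))$. Choose $A$ so large that (3) implies $2s\le c\log q/\log_2q$. Suppose first that $\tau\ge\tau_0$, where $\tau_0$ is a large absolute constant.

Let $y=(\log q)^6$. Define $V(\chi):=\arg L(1,\chi)$ for the characters provided by Proposition 2.1, and $V(\chi):=\arg L(1,\chi;y)$ for the $O(q^{3/4})$ others. Let $P$ be the proportion of characters modulo $q$ with $V(\chi)>\tau$. Then
$$\Psi_q(\tau)=P+O(q^{-1/4}).\tag{5.1}$$
For $1\le u\le2$ set
$$M(u):=\frac1{\phi(q)}\sum_{\chi\ (\mathrm{mod}\ q)}e^{us(V(\chi)-\tau)}.$$
Every $\chi$ satisfies $usV(\chi)=us\arg L(1,\chi;y)+O(1)$, since $s\le\log q$. We may therefore evaluate $M(u)$ by Theorem 2 and Proposition 3.2, with $us$ in place of $s$. As $\log(us)=\ell+\log u-C_1-1$, we have
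$$\log_2(us)+C_2+\frac{C_1}{\log(us)}=\tau+\frac{\log u-1}\ell+O\left(\frac1{\ell^2}\right).$$
Thus, for some absolute constant $B\ge1$,
$$\left|\frac{\log M(u)}N-(u\log u-u)\right|\le\frac B\ell\qquad(1\le u\le2).\tag{5.2}$$

Put $\epsilon:=4\sqrt{B/\ell}$. For $\tau_0$ large we have $\epsilon\le1/2$ and $N\epsilon^2\ge16$. On $[1,2]$ the function $u\log u-u=-1+\int_1^u\log w\,dw$ lies between $-1+(u-1)^2/4$ and $-1+(u-1)^2/2$. So (5.2) gives
$$M(1)\le e^{-N+N\epsilon^2/16},\qquad M(1+\epsilon)\ge e^{-N+3N\epsilon^2/16},\qquad M(1+2\epsilon)\le e^{-N+3N\epsilon^2}.\tag{5.3}$$

The upper bound for $P$ is Markov's inequality $P\le M(1)$. For the lower bound, note that the characters with $V(\chi)\le\tau$ contribute at most $M(1)$ to $M(1+\epsilon)$. Applying Hölder's inequality to the remaining characters, we find
$$e^{-N}\le M(1+\epsilon)-M(1)\le M(1+2\epsilon)^{\frac{1+\epsilon}{1+2\epsilon}}\,P^{\frac\epsilon{1+2\epsilon}},$$
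where the first inequality comes from (5.3). Taking logarithms and using the last bound in (5.3) gives $\log P\ge-N(1+3\epsilon(1+\epsilon))$. Altogether,
$$e^{-N(1+5\epsilon)}\le P\le e^{-N(1-\epsilon)}.$$
Since $N\le\log q/\log_2q$, the lower bound is $q^{-o(1)}$. Hence (5.1) gives $\Psi_q(\tau)\asymp P$, and so
$$\log\Psi_q(\tau)=-N(1+O(\epsilon))=-N\left(1+O(e^{-\tau/2})\right).$$

For $0<\tau<\tau_0$ the same estimate is immediate, because $N\asymp1$ and $1\ll\Psi_q(\tau_0)\le\Psi_q(\tau)\le1$. Finally, any fixed $\tau>0$ satisfies (3) for all large $q$, and the implied constant is absolute. Letting $q\to\infty$ gives the estimate for $\Psi(\tau)$. ∎
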